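\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\items}{\mathcal{M}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}

\title{Maximin Shares for Chores\\ with a Constant Number of Spare Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible chores among $n$ agents with additive costs. The maximin share (MMS) cannot always be met, so it is relaxed, either by a factor or by computing it with fewer bundles than agents. Known guarantees give up a number of bundles that grows with $n$, or approach factor $1$ only when $n$ is enormous. We prove guarantees whose loss does not depend on $n$.
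\begin{itemize}
\item For all additive costs and every $\eps\in(0,1]$, each agent can be held to $1+\eps$ times her 1-out-of-$(n-O(\log^2(2/\eps)))$ MMS, in time polynomial in the input and $1/\eps$.
\item If each agent has at most $k$ distinct costs of her own, an exact 1-out-of-$(n-2k)$ MMS allocation exists. There is also an ex-ante proportional lottery in which all but $2k$ agents get their full MMS and the rest get it up to one chore.
\item For every $n\ge3$, no ratio below $292/291$ for all agents is compatible with ex-ante proportionality, or with truthfulness in expectation.
\end{itemize}
The first two results come from a lossless reduction. It replaces the constraints of the configuration LP, one per chore, by $2k$ linear constraints, even when every agent changes her cost at different chores.
\end{abstract}

\section{Introduction}
A set $\items$ of $m$ indivisible chores must be divided among $n$ agents. Agent $i$ has a cost $v_i(c)$ for each chore $c$, and a bundle $S$ costs her $v_i(S)=\sum_{c\in S}v_i(c)$. A standard measure of what she may fairly be asked to do is the maximin share of Budish~\cite{Budish}. For an integer $d\ge1$, let
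\[
\MMS_i^d:=\min_{(S_1,\dots,S_d)}\ \max_j v_i(S_j),
\]
where the minimum ranges over partitions of $\items$ into $d$ possibly empty bundles. Her MMS is $\MMS_i^n$. With three or more agents, it may be impossible to keep everyone within her MMS~\cite{Aziz,FST}. Two relaxations have been studied.

\paragraph{$\alpha$-MMS} Agent $i$ pays at most $\alpha\cdot\MMS_i^n$. The best published ratio for all $n$ is $13/11$~\cite{HS}. Lin et al.~\cite{LLTWZ} recently showed that the ratio tends to $1$ as $n$ grows. This convergence is necessarily slow: Feige and Grinberg~\cite{FG3} gave a lower bound of $1+\Omega(1/\log n)$.

\paragraph{1-out-of-$d$ MMS} Agent $i$ pays at most $\MMS_i^d$ for some $d<n$. One may think of $n-d$ as the number of \emph{spare agents}. Garg, Huang and Segal-Halevi~\cite{GHS} used bin packing to obtain $d=\lfloor 9n/11\rfloor$, improving on $\lfloor 3n/4\rfloor$~\cite{HSS}. They also treated factored and personalized bivalued costs, and asked how much further the connection with bin packing goes.

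\medskip
For bin packing, the theorem of Karmarkar and Karp~\cite{KK} says that the number of bins needed beyond the LP bound is controlled by the number of distinct item sizes. It does not grow with the number of bins. We ask whether chore division behaves in the same way. The difficulty is that each agent groups the chores differently. Even when all agents rank the chores alike and each uses only $k$ costs, there can be about $nk$ kinds of chores.

\subsection{Our contributions}
We show that the loss is governed by the precision of a single agent's costs, and not by the number of agents. Call an instance \emph{$k$-valued} if each $v_i$ takes at most $k$ distinct values on single chores. The values are arbitrary and may differ between agents.
\begin{itemize}
\item {\bf General additive costs} (Theorem~\ref{thm:main}). For every $\eps\in(0,1]$ there is $r=O(\log^2(2/\eps))$ such that, for every $n>r$, some allocation has $v_i(A_i)\le(1+\eps)\MMS_i^{n-r}$ for all $i$. It can be computed in time polynomial in the input and $1/\eps$. Thus $r$ spare agents bring the error down to $2^{-\Omega(\sqrt r)}$, whatever $n$ is. With no spare agent, the error can be $\Omega(1/\log n)$.
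\item {\bf $k$-valued costs} (Theorem~\ref{thm:lottery}, Corollaries~\ref{cor:k} and~\ref{cor:logk}). Here no multiplicative error is needed, and $\min\{2k,\,O(\log k\log m)\}$ spare agents suffice. With no spare agents, all but $2k$ agents can get their MMS in an ex-ante proportional lottery. The lottery result extends to the AnyPrice share with arbitrary entitlements.
\item {\bf A limit for lotteries} (Theorem~\ref{thm:lower}). The exceptional agents in the lottery cannot be removed by taking $n$ large and allowing a factor $1+o(1)$. In particular, the asymptotic theorem of~\cite{LLTWZ} has no ex-ante proportional version and no truthful version.
\end{itemize}

The main tool is the Reduction Lemma of Section~\ref{sec:reduction}. We sort the chores and cut them into at most $k$ segments. Within a segment, most requests can be served by any chore, and the others need a chore from some final part of the segment. We give each request of the second kind a weight equal to one over the length of that part. If the weights total at most $1$, all requests can be served. This single inequality replaces all the Hall conditions of the segment, and the uniform fractional solution already satisfies it.

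\subsection{Further related work}
The closest work is that of Feige and Grinberg~\cite{FG1,FG2}, on goods. They obtain 1-out-of-$(n+O(\log^2 n))$ MMS allocations, improving the $n+O(\sqrt{n\log n})$ of Ezra and Garbuz~\cite{EG}, and they prove that the multiplicative ratio tends to $1$. Several ideas that we use appear in their work. They describe bundles by the positions at which an agent's value changes, and they cut the sorted items according to the number of such positions. They also observe that disagreement about these positions creates slack. Their rounding loses a number of agents that grows with $n$. The weight inequality, which loses none, is our addition. The iterative rounding in Section~\ref{sec:spare} follows~\cite{KK} and is also used in~\cite{FG1}.

\paragraph{Special classes} Exact MMS allocations exist for factored costs~\cite{GHS}, for personalized bivalued costs~\cite{Zhang} and for two types of chores~\cite{CWZ}. They can fail to exist with nine chores~\cite{FST}, so some relaxation is needed for $k$-valued instances in general.

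\paragraph{Lotteries and disposal} Truthful-in-expectation mechanisms for chores are studied in~\cite{LTWZ}. Guarantees that discard some chores are studied in~\cite{MW,LWZ}; the latter discards a number sublinear in $n$. Theorem~\ref{thm:lottery} gives every agent her MMS in a $k$-valued instance after discarding $2k$ chores.

\section{Preliminaries}
Write $[t]=\{1,\dots,t\}$. All chore costs are positive. An allocation $(A_1,\dots,A_n)$ is a partition of $\items$, and a lottery is a probability distribution over allocations. A lottery is \emph{ex-ante proportional} if $\mathbb E[v_i(A_i)]\le v_i(\items)/n$ for all $i$. Agent $i$ meets a threshold $\tau$ \emph{up to one chore} if removing at most one chore from $A_i$ leaves cost at most $\tau$.

\paragraph{IDO instances} An instance has identical order (IDO) if $\items=[m]$ and $v_i(1)\ge\dots\ge v_i(m)$ for all $i$. The \emph{sorted version} of an instance gives agent $i$ the cost of her $t$-th costliest chore for chore $t$. Sorting preserves each agent's multiset of costs, and hence her shares. The following reduction is standard~\cite{BL,HL}.

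\begin{lemma}\label{lem:ido}
An allocation of the sorted version can be converted in polynomial time into an allocation of the original instance, replacing each chore by one that costs its owner no more.
\end{lemma}
\begin{proof}
For $t=m,m-1,\dots,1$, the owner of $t$ takes her cheapest remaining original chore. Only $m-t$ chores are gone at that point, so it costs her no more than her $t$-th costliest chore.
\end{proof}

\paragraph{Covers} Our algorithms use only a fractional version of an agent's partition.

\begin{definition}[Cover]
A \emph{$(\tau,b)$-cover} for agent $i$ is a probability distribution over bundles of cost at most $\tau$ that contains every chore with probability exactly $b$.
\end{definition}

A uniformly random bundle of an optimal $d$-partition gives an $(\MMS_i^d,1/d)$-cover. It is enough to contain each chore with probability at least $b$, since the excess can be removed by deleting chores from bundles. This adds at most $m$ bundles to the support. The least $\tau$ that admits a $(\tau,b_i)$-cover is the AnyPrice share of an agent with entitlement $b_i$~\cite{BEF,FH}. Covers carry over to the sorted version by renaming each agent's chores.

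\section{Reduction: Segments and Windows}\label{sec:reduction}
Throughout this section, $A$ is a set of agents with $k$-valued IDO costs. The numbers $b_i>0$ satisfy $\sum_{i\in A}b_i=1$, and $p_i$ is a $(\tau_i,b_i)$-cover for agent $i$.

A chore $t\ge2$ is a \emph{breakpoint} of agent $i$ if $v_i(t)<v_i(t-1)$. Let $\beta(t)$ be the sum of $b_i$ over the agents for whom $t$ is a breakpoint. Each agent has at most $k-1$ breakpoints, so $\sum_t\beta(t)\le k-1$.

We cut $[m]$ from left to right into intervals, called \emph{segments}. Starting at a chore $s$, we take the longest interval $[s,e]$ such that
\begin{equation}\label{eq:segment}
\sum_{s<t\le e}\beta(t)\le1,
\end{equation}
and we continue from $e+1$. Every segment but the last has $\sum_{s<t\le e+1}\beta(t)>1$, and these ranges are disjoint. Hence there are at most $k$ segments.

\begin{definition}[Window and weight]
Let $t$ be a chore in segment $S$. Its \emph{window} for agent $i$ is
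\[
W_i(t)=\{t'\in S: v_i(t')\le v_i(t)\}.
\]
The window is \emph{narrow} if $W_i(t)\ne S$. The \emph{weight} $w_i(t)$ is $1/|W_i(t)|$ if the window is narrow, and $0$ otherwise. The weight of a set of chores is the sum of their weights.
\end{definition}

The window $W_i(t)$ is a final part of $S$ that contains $t$. Its first chore costs agent $i$ exactly $v_i(t)$.

\begin{example}
Suppose the six chores of a segment cost an agent $9,9,9,4,4,1$. The first three have weight $0$. The next two have the last three chores as their window, and have weight $1/3$ each. The last chore has weight $1$.
\end{example}

Let $P$ be the polytope of vectors $x\ge0$, with one variable $x_{i,B}$ for each $i\in A$ and each bundle $B$ in the support of $p_i$, such that
\begin{align}
\sum_B x_{i,B}&=1 &&\text{for each agent } i\in A,\label{eq:agent}\\
\sum_{i,B}x_{i,B}\,|B\cap S|&=|S| &&\text{for each segment } S,\label{eq:count}\\
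\sum_{i,B}x_{i,B}\,w_i(B\cap S)&\le1 &&\text{for each segment } S.\label{eq:weight}
\end{align}
An agent is \emph{split} in $x$ if at least two of her variables are positive. A \emph{request} is a triple $(i,B,t)$ with $t\in B$ and $x_{i,B}>0$. It has \emph{mass} $x_{i,B}$ and window $W_i(t)$.

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
\leavevmode
\begin{itemize}
\item[(a)] The vector $p=(p_i(B))_{i,B}$ lies in $P$.
\item[(b)] At a vertex of $P$, at most $2k$ agents are split, and together they have at most $4k$ positive variables.
\item[(c)] For every $x\in P$, the mass of each request can be distributed over its window so that every chore receives total mass exactly $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Constraint~\eqref{eq:agent} is immediate. The left side of~\eqref{eq:count} is $\sum_i b_i|S|=|S|$, and the left side of~\eqref{eq:weight} is $\sum_i b_iw_i(S)$.

Fix an agent $i$ and one of her narrow windows $W$ in $S$. All chores with this window belong to $W$, so their weights total at most $1$. Moreover, $W$ begins at a breakpoint of $i$ that is not the first chore of $S$, and distinct windows begin at distinct chores. So $w_i(S)$ is at most the number of such breakpoints. Multiplying by $b_i$, summing and using~\eqref{eq:segment} gives~\eqref{eq:weight}.

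(b) Apart from nonnegativity there are at most $|A|+2k$ constraints, so a vertex has at most $|A|+2k$ positive variables. Every agent has at least one, and a split agent has at least two. Thus the number $s$ of split agents is at most $2k$, and they have at most $s+2k\le4k$ positive variables.

(c) Fix a segment $S$. Spread each request that has a narrow window in $S$ uniformly over that window. The request $(i,B,t)$ places at most $x_{i,B}w_i(t)$ on any one chore. By~\eqref{eq:weight}, no chore receives more than $1$.

The other requests in $S$ have window $S$. By~\eqref{eq:count}, their total mass equals the total capacity left on the chores of $S$. Distribute each of them in proportion to this remaining capacity.
\end{proof}

The lemma places no bound on the number of chores in a bundle or on the ratio between two costs.

\section{1-out-of-$(n-2k)$ MMS for $k$-Valued Instances}
A vertex of $P$ already chooses a bundle for all but $2k$ agents. We round the remaining agents by the method of Shmoys and Tardos~\cite{ST}.

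\begin{theorem}\label{thm:lottery}
Consider a $k$-valued instance and entitlements $b_i>0$ that sum to $1$. Suppose each agent $i$ has a $(\tau_i,b_i)$-cover. Then there is a lottery with the following properties.
\begin{itemize}
\item Every agent has $\mathbb E[v_i(A_i)]\le b_i\,v_i(\items)$.
\item In every outcome, all but at most $2k$ agents have $v_i(A_i)\le\tau_i$, and every other agent meets $\tau_i$ up to one chore.
\end{itemize}
Given the covers, the lottery can be computed in polynomial time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:ido} we may assume IDO. Write $p$ as a convex combination of vertices of $P$, and draw a vertex $x$ accordingly. Distribute the requests as in Lemma~\ref{lem:reduction}(c), and let $y_i(t)$ be the mass that agent $i$ places on chore $t$. No chore in $W_i(t)$ costs her more than $v_i(t)$, so
\begin{equation}\label{eq:fractional}
v_i(y_i):=\sum_t y_i(t)v_i(t)\le\sum_B x_{i,B}\,v_i(B)\le\tau_i.
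\end{equation}

We now create \emph{seats}, each of capacity $1$. If agent $i$ is not split, each of her requests has mass $1$ and becomes a seat. If she is split, pour the masses $y_i(1),y_i(2),\dots$ in this order into seats, filling each seat before opening the next.

This is a fractional matching between chores and seats that saturates every chore. The bipartite matching polytope is integral, so it is a convex combination of matchings that saturate every chore and use only edges of positive mass. Draw one of these matchings, and give each chore to the owner of its seat.

Suppose agent $i$ is not split, with $x_{i,B}=1$. For each $t\in B$ she receives at most one chore, taken from $W_i(t)$. She therefore pays at most $v_i(B)\le\tau_i$.

Suppose she is split. For $j\ge1$, a chore in her seat $j+1$ costs no more than any chore poured into seat $j$, and seat $j$ is full. So this chore costs at most the fractional cost of seat $j$. After removing the chore in her first seat, if there is one, she pays at most $v_i(y_i)\le\tau_i$. By Lemma~\ref{lem:reduction}(b), at most $2k$ agents are split.

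Finally, her expected cost given $x$ is $v_i(y_i)$. Since $\mathbb E[x]=p$, inequality~\eqref{eq:fractional} bounds her expected cost by $\sum_Bp_i(B)v_i(B)=b_iv_i(\items)$. Both convex decompositions can be found in polynomial time by the constructive form of Carath\'eodory's theorem.
\end{proof}

\begin{corollary}\label{cor:k}
Every $k$-valued instance has an ex-ante proportional lottery in which all but $2k$ agents get their MMS and the rest get it up to one chore. If $n>2k$, it also has a 1-out-of-$(n-2k)$ MMS allocation.
\end{corollary}
\begin{proof}
For the first statement, take $b_i=1/n$ and $\tau_i=\MMS_i^n$. For the second, let $d=n-2k$, and apply Theorem~\ref{thm:lottery} to any $d$ agents with $b_i=1/d$ and $\tau_i=\MMS_i^d$. Take one outcome and remove the at most $2k$ excess chores. Give them to the remaining $2k$ agents, at most one each. A single chore never costs more than $\MMS_i^d$.
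\end{proof}

For fixed $k$, optimal partitions can be computed by dynamic programming over the numbers of chores of each cost. Corollary~\ref{cor:k} is then a polynomial-time result.

\section{Approximate 1-out-of-$(n-O(\log^2(2/\eps)))$ MMS}
We first show that far fewer than $2k$ spare agents suffice when the bundles are not too large. We then reduce general costs to this case.

\subsection{Rounding with spare agents}\label{sec:spare}
Karmarkar--Karp rounding leaves many small items uncovered, but few large ones. In bin packing, any empty bin can absorb them. Here a chore that is small for one agent may be large for another, so we choose in advance, for each scale, the agents who find that scale cheapest.

\begin{theorem}\label{thm:spare}
Let $k,q\ge2$, $R=\lceil\log_{8/5}(4k)\rceil$ and $L=\lceil\log_2q\rceil$. Consider a $k$-valued instance with $n\ge d+34RL$ agents, where $d\ge1$ is an integer. Suppose each agent $i$ has a $(\tau_i,1/d)$-cover whose bundles contain at most $q$ chores each. Then some allocation has $v_i(A_i)\le\tau_i$ for all $i$. Given the covers, it can be computed in polynomial time.
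\end{theorem}
\begin{proof}
We may assume IDO. We may also assume $n=d+34RL$, by giving further agents nothing.

\paragraph{Step 1: choosing the spare agents.}
Let $\theta_j(i)$ be the first chore $t$ with $v_i(t)\le2^{-j}\tau_i$, or $m+1$ if there is none. For $j=0,1,\dots,L-1$, choose the $34R$ agents with smallest $\theta_j(i)$ among those not yet chosen. Call them the \emph{spare agents of stage $j$}, and let $t_j$ be the largest value of $\theta_j$ among them. Put $t_L=m+1$, and let $A$ be the set of $d$ agents never chosen.

Every chore occurs in agent $i$'s cover, so $\theta_0(i)=1$ and $t_0=1$. An agent still available after stage $j$ has $\theta_{j+1}(i)\ge\theta_j(i)\ge t_j$. Hence $t_0\le t_1\le\dots\le t_L$. For $0\le j<L$ we have:
\begin{itemize}
\item[(i)] a spare agent $i$ of stage $j$ has $v_i(t)\le2^{-j}\tau_i$ for all $t\ge t_j$;
\item[(ii)] an agent $i\in A$ has $v_i(t)>2^{-j}\tau_i$ for all $t<t_j$.
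\end{itemize}
A chore $t$ has \emph{level} $j\in[L]$ if $t_{j-1}\le t<t_j$.

\paragraph{Step 2: reducing to $4k$ variables.}
Form the polytope $P$ for the agents in $A$, with $b_i=1/d$, and let $x$ be a vertex. The \emph{position} of a request is the first chore of its window. Let $G_x(t)$ be the total mass of requests with position at most $t$. In Lemma~\ref{lem:reduction}(c), the chores $1,\dots,t$ receive mass only from these requests. Hence
\begin{equation}\label{eq:prefix}
G_x(t)\ge t\qquad\text{for all } t\in[m].
\end{equation}

Give a request the \emph{size} $2^{-j}$ if its position has level $j$. The requests of a single variable $x_{i,B}$ have total size at most $2$. Indeed, the position of $(i,B,t)$ costs agent $i$ exactly $v_i(t)$. By (ii), the requests of level below $L$ thus have total size at most $v_i(B)/\tau_i\le1$. Those of level $L$ have total size at most $q2^{-L}\le1$.

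\paragraph{Step 3: rounding.}
We now modify $x$ in rounds, keeping positions and sizes fixed. The vector may leave $P$, but it continues to satisfy~\eqref{eq:agent}.

Let $N$ be the current number of positive variables of split agents. Initially $N\le4k$. If $N>0$, sort the requests of these $N$ variables by position. Cut the sorted list into consecutive groups, closing a group as soon as its total size reaches $16$. Every group has size less than $17$, and at most $2N/16=N/8$ groups are closed.

Consider all nonnegative values of these $N$ variables that preserve~\eqref{eq:agent} and the total mass of each closed group. There are at most $N/2$ split agents, so this polytope is defined by at most $5N/8$ equations. Replace the variables by one of its vertices. At most $5N/8$ of them remain positive. After at most $R$ rounds we have $N\le1$, and therefore $N=0$.

Fix a chore $t$ of level $j$ and consider one round. The requests with position at most $t$ form an initial part of the sorted list. This part consists of closed groups, whose mass is unchanged, and part of one more group. The requests in that last part have size at least $2^{-j}$, so there are fewer than $17\cdot2^j$ of them. Each mass changes by at most $1$. By~\eqref{eq:prefix}, the final integral vector $\hat x$ therefore satisfies
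\begin{equation}\label{eq:deficit}
G_{\hat x}(t)\ge t-17R\cdot2^j.
\end{equation}

\paragraph{Step 4: allocating the chores.}
Each agent $i\in A$ now has one bundle $B_i$. Create a seat for each of its requests, at the position of that request. For each stage $j$ with $t_j\le m$, create $2^j$ seats at position $t_j$ for every spare agent of stage $j$.

Let $t$ have level $j$. The spare agents of stage $j-1$ provide $34R\cdot2^{j-1}=17R\cdot2^j$ seats at position $t_{j-1}\le t$. By~\eqref{eq:deficit}, at least $t$ seats have position at most $t$.

Sort all seats by position, and put chore $t$ in the $t$-th seat. Each chore then costs its owner no more than the chore at the position of its seat. So an agent $i\in A$ pays at most $v_i(B_i)\le\tau_i$. By (i), a spare agent $i$ of stage $j$ pays at most $2^j\cdot2^{-j}\tau_i=\tau_i$. Every step is a sorting operation or the computation of a vertex of an explicit polytope.
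\end{proof}

Taking $q=m$ gives a second exact bound.

\begin{corollary}\label{cor:logk}
For $k,m\ge2$ there is $r=O(\log k\log m)$ such that every $k$-valued instance with $m$ chores and $n>r$ agents has a 1-out-of-$(n-r)$ MMS allocation.
\end{corollary}

\subsection{General costs}
\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is an integer $r=O(\log^2(2/\eps))$ with the following property. Every instance with additive costs and $n>r$ agents has an allocation such that
\[
v_i(A_i)\le(1+\eps)\,\MMS_i^{\,n-r}\qquad\text{for all } i.
\]
It can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}
\begin{proof}
Let $\delta=1/\lceil5/\eps\rceil$, $k=\delta^{-2}$ and $q=4\delta^{-2}$. Let $r=34RL$, with $R$ and $L$ as in Theorem~\ref{thm:spare}, and put $d=n-r$. We may assume IDO. Write
\[
\mu_i=\MMS_i^d,\qquad \lambda_i=\max\{v_i(\items)/d,\ v_i(1)\}.
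\]
Then $\lambda_i\le\mu_i\le2\lambda_i$. The upper bound follows by adding the chores one at a time to the currently cheapest of $d$ bundles.

\paragraph{Merging the last chores.}
Let $h=d/\delta$. Keep the first $h$ chores. For $j\in[h]$, merge the chores of $C_j=\{h+j,\,2h+j,\dots\}\cap[m]$ into one chore, omitting empty sets. The resulting set $\items'$ has at most $2h$ chores.

For each agent, $v_i(C_1)\ge\dots\ge v_i(C_h)$, so $v_i(C_h)\le v_i(\items)/h\le\delta\lambda_i$. If $m>h$, we also have $v_i(h+1)\le v_i(\items)/h\le\delta\lambda_i$. Comparing term by term gives $v_i(C_1)\le v_i(h+1)+v_i(C_h)$. Thus every merged chore costs at most $2\delta\lambda_i$, and every chore of $\items'$ costs at most $\lambda_i$.

\paragraph{Rounding the costs.}
For $c\in\items'$, let $v_i'(c)$ be $v_i(c)$ rounded up to a multiple of $\delta^2\lambda_i$. The new instance is $k$-valued. We claim that $\items'$ has a partition into $d$ bundles, each of $v_i'$-cost at most $(1+5\delta)\mu_i$.

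Call $c$ \emph{large} if $v_i(c)>2\delta\lambda_i$. A large chore is not a merged chore, and it satisfies $v_i'(c)\le(1+\delta/2)v_i(c)$. Place the large chores as in an optimal $d$-partition of $\items$. At this point every bundle has $v_i'$-cost at most $(1+\delta/2)\mu_i$.

Add the other chores one at a time to the currently cheapest bundle. Before an addition, that bundle costs at most
\[
\frac{v_i'(\items')}{d}\le\frac{v_i(\items)+2h\delta^2\lambda_i}{d}\le(1+2\delta)\lambda_i.
\]
The added chore costs at most $2\delta\lambda_i+\delta^2\lambda_i\le3\delta\lambda_i$. This proves the claim.

\paragraph{Finding the covers.}
Let $\tau_i$ be the least multiple of $\delta^2\lambda_i$ for which $v_i'$ has a $(\tau_i,1/d)$-cover of $\items'$. By the claim,
\[
\tau_i\le(1+5\delta)\mu_i\le(1+\eps)\mu_i\le4\lambda_i.
\]
Every chore has $v_i'$-cost at least $\delta^2\lambda_i$, so each bundle in this cover has at most $q$ chores.

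To compute $\tau_i$, try the at most $4\delta^{-2}$ candidates. For each, solve the LP that minimizes the total weight of bundles within the threshold, subject to covering each chore with weight at least $1$. A cover exists exactly when the optimum is at most $d$. In that case, divide the weights by $d$, give the remaining probability to the empty bundle, and remove the excess coverage.

The separation problem for the dual LP is a knapsack problem. In units of $\delta^2\lambda_i$, its sizes and capacity are integers of at most $4\delta^{-2}$, so dynamic programming solves it exactly. The ellipsoid method~\cite{GLS} then gives an optimal solution with polynomial support, within the stated time.

\paragraph{Allocating.}
Theorem~\ref{thm:spare} gives an allocation of $\items'$ with $v_i'(A_i)\le\tau_i$ for all $i$. Undo the merging. Since $v_i\le v_i'$, agent $i$ pays at most $(1+\eps)\mu_i$.
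\end{proof}

\section{Lower Bound for Lotteries}
For large $n$, the factor $1+\eps$ is attainable without spare agents~\cite{LLTWZ}. We show that this is no longer so under either of two natural additional requirements. A randomized mechanism is \emph{truthful in expectation} if no agent can lower her expected cost by misreporting, whatever the others report. Our instance uses the row-and-column pattern of~\cite{KPW,FST}.

\begin{theorem}\label{thm:lower}
Let $n\ge3$ and $\alpha<292/291$.
\begin{itemize}
\item[(a)] Some $10$-valued instance with $n$ agents has an exact MMS allocation, but no ex-ante proportional lottery over $\alpha$-MMS allocations.
\item[(b)] No mechanism for $n$ agents that always outputs an $\alpha$-MMS allocation is truthful in expectation.
\end{itemize}
\end{theorem}
\begin{proof}
Take nine chores arranged in a square, and $n-3$ further chores called fillers. On the square, define a base function $z$ and two cost functions $u$ and $v$:
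\[
z=\begin{pmatrix}25&26&21\\28&32&12\\19&14&39\end{pmatrix},\quad
u=4z+\begin{pmatrix}2&1&0\\1&2&0\\1&1&0\end{pmatrix},\quad
v=4z+\begin{pmatrix}1&1&1\\1&1&1\\0&0&0\end{pmatrix}.
\]
Each filler has $z=72$ and $u=v=290$. Every row and column has $z$-value $72$, and their costs are as follows.
\[
\begin{array}{c|c|c}
&\text{rows}&\text{columns}\\\hline
u&291,\ 291,\ 290&292,\ 292,\ 288\\
v&291,\ 291,\ 288&290,\ 290,\ 290
\end{array}
\]
Since $u(\items)=290n+2$ and $v(\items)=290n$, the MMS is $291$ for $u$ and $290$ for $v$.

Let one agent have cost $v$ and all others have cost $u$. Giving her the third row, and the others the remaining rows and fillers, is an MMS allocation. We show that in every $\alpha$-MMS allocation her bundle has $u$-cost exactly $290$.

Costs are integers and $\alpha<292/291$, so an $\alpha$-MMS allocation is an exact MMS allocation. As $4\cdot73>291$, every bundle has $z$-value at most $72$. The total is $72n$, so every bundle has $z$-value exactly $72$. Hence each filler is alone, and three bundles partition the square. Any two entries of $z$ total at most $71$, so each of these three bundles has exactly three chores.

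Subtract $24$ from every entry of $z$. The three bundles become zero-sum triples in
\[
\begin{pmatrix}1&2&-3\\4&8&-12\\-5&-10&15\end{pmatrix}.
\]
The triple containing $15$ must be the third row or the third column. The other two negative entries lie in different triples, since no zero-sum triple is all positive. Each is completed by two of $1,2,4,8$, and binary expansion determines which two. So the partition consists of the rows or of the columns.

Two columns have $u$-cost $292$, and only one agent has cost $v$, so the partition consists of the rows. She cannot take either of the first two rows. She therefore gets the third row or a filler, and both have $u$-cost $290$.

(a) In every $\alpha$-MMS allocation, the other $n-1$ agents pay $290(n-1)+2$ in total. Ex-ante proportionality would allow them only $(n-1)(290+2/n)$, which is less.

(b) Suppose all $n$ agents have cost $u$ and report it. Their costs total $290n+2$, so some agent has expected cost above $290$. If she reports $v$ instead, her true cost is $290$ in every outcome.
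\end{proof}

\section{Conclusion}
Chore division shares a basic property of bin packing: at a fixed precision, the additive loss does not grow with the number of agents. This holds although the agents have different costs and group the chores differently. With identical agents, Theorem~\ref{thm:spare} becomes a bound of Karmarkar--Karp type on the gap of the configuration LP. That gap is unbounded~\cite{OpenAI,DA}, so no argument that uses only covers can replace the number of spare agents by an absolute constant.

We have not improved the ratio $13/11$ for all $n$, and we do not claim that our bounds are tight. Two questions seem the most natural. First, do $O(\log(2/\eps))$ spare agents suffice in Theorem~\ref{thm:main}, in analogy with the logarithmic bound of Hoberg and Rothvoss~\cite{HR} for bin packing? Second, can the $2k$ in Corollary~\ref{cor:k} be replaced by a polylogarithmic function of $k$ alone? We also made no attempt to optimize the constant in Theorem~\ref{thm:lower}.

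\end{document}
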